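\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fk}{{\mathsf k}}
\newcommand{\R}{{\mathsf R}}
\newcommand{\Q}{{\mathsf Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\amG}{{\mathscr G}}
\newcommand{\amL}{{\mathscr L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\De}{\Delta}
\newcommand{\sbe}{\subseteq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
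\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[Universal completions of Curtis-Tits amalgams]{Universal completions of Curtis-Tits amalgams of type $\tA_{n-1}$ and of simply-laced type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blok and Hoffman realized the Curtis-Tits amalgams with diagram $\tA_{n-1}$ inside linear and unitary groups over skew Laurent polynomial rings. In the non-orientable case they found the universal completion up to a central subgroup, provided that the field has at least seven elements, the twisting automorphism has finite order and a certain norm is surjective.

We determine the universal completion, by an explicit exact sequence, for every field, every twisting automorphism and every $n\ge 3$. More generally, over any field other than $\FF_2$, the universal completion of a non-orientable simply-laced amalgam without orientable triangles is exactly the fixed group of an involution of a group of Kac-Moody type. The condition on triangles cannot be omitted.
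\end{abstract}
\maketitle

\section{Introduction}
The theorem of Curtis and Tits~\cite{Cu,Ti74} recovers a Chevalley group from its fundamental subgroups of rank one and two. Abramenko and M\"uhlherr~\cite{AM} extended it to $2$-spherical groups of Kac-Moody type, that is, groups with a twin root datum in the sense of Tits~\cite{Ti92}. Caprace~\cite{Ca} gave a version for simply connected Kac-Moody groups.

Blok and Hoffman~\cite{BH1} start instead from the amalgam, with no ambient group. Let $\fk$ be a commutative field and let $\Gamma$ be a finite connected simply-laced diagram. One places a copy of $\SL_2(\fk)$ at each node and a copy of $\SL_3(\fk)$ at each edge. The gluing along an edge is twisted by a \emph{label} from $\Aut(\fk)\times\langle\tau\rangle$, where $\tau$ is the transpose-inverse map (see Definition~\ref{dfn:amalgam}). When $\Gamma$ has no triangles and $|\fk|\ge4$, these amalgams are classified in~\cite{BH1} by the resulting homomorphisms $\pi_1(\Gamma)\to\Aut(\fk)\times\langle\tau\rangle$.

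A circuit of $\Gamma$ is \emph{orientable} if an even number of its labels involve $\tau$, and the amalgam is orientable if all circuits are. The orientable amalgams in the classification come from groups of Kac-Moody type. The problem addressed here is to identify the universal completions of the others.

\subsection{Main results}
First let $\Gamma$ be the circuit $\tA_{n-1}$, where $n\ge3$. Write $\amG^\delta$ for the amalgam with one label $\delta$ and all other labels trivial, and $\tG^\delta$ for its universal completion. Section~\ref{sec:CT} contains the definitions and shows that the torus of an orientable amalgam does not collapse. Section~\ref{sec:orientable} treats the orientable case.

For $\alpha\in\Aut(\fk)$, let $\fk_\alpha$ be its fixed field and let $\R_\alpha=\fk\{t,t^{-1}\}$ be the skew Laurent polynomial ring with $txt^{-1}=x^\alpha$. As in~\cite{BH2}, $\SL_n(\R_\alpha)$ is the kernel of the Dieudonn\'e determinant on $\GL_n(\R_\alpha)$.

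\begin{mainthm}\label{thm:orientable}
For every field $\fk$, every $\alpha\in\Aut(\fk)$ and every $n\ge3$, there is a central extension
\[
1\longrightarrow \fk_\alpha^*\longrightarrow \tG^\alpha\longrightarrow \SL_n(\R_\alpha)\longrightarrow 1 .
\]
\end{mainthm}

Section~\ref{sec:nonorientable} is devoted to the non-orientable case. Let $\sigma$ be the anti-automorphism of $\R_{\alpha^2}$ with $t^\sigma=t^{-1}$ and $x^\sigma=x^{\alpha^{-1}}$ for $x\in\fk$, and put
\[
B=\begin{pmatrix}0&I_n\\ tI_n&0\end{pmatrix},\qquad
\SU_{2n}(\R_{\alpha^2})=\{X\in\SL_{2n}(\R_{\alpha^2})\mid XB\,{}^t\!X^\sigma=B\}.
\]

\begin{mainthm}\label{thm:unitary}
For every field $\fk$, every $\alpha\in\Aut(\fk)$ and every $n\ge3$, there is an exact sequence
\[
1\to \{a\in\fk^*\mid aa^\alpha=1\}\to \tG^{\alpha\tau}\to \SU_{2n}(\R_{\alpha^2})
\xrightarrow{\ \nu\ } \fk_\alpha^*/\{cc^\alpha\mid c\in\fk_{\alpha^2}^*\}\to 1,
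\]
in which the first group is central in $\tG^{\alpha\tau}$.
\end{mainthm}

We deduce this from a result on general diagrams. A non-orientable amalgam $\amG$ lifts to an orientable amalgam on a double cover of $\Gamma$. Let $L$ be the universal completion of the lift. The deck transformation, composed with $\tau$, defines an involution $\theta$ of $L$, and the universal completion $\tG$ of $\amG$ maps naturally to the fixed group $L^\theta$.

\begin{mainthm}\label{thm:general}
Let $\amG$ be a non-orientable Curtis-Tits amalgam over $\fk$ whose diagram $\Gamma$ has no orientable triangle. Suppose that $|\fk|\ge3$ or that $\Gamma$ is a circuit. Then the natural map $\tG\to L^\theta$ is an isomorphism.
\end{mainthm}

This covers every non-orientable amalgam in the classification of~\cite{BH1}. Proposition~\ref{prop:triangle} shows that, over every field, the conclusion can fail when an orientable triangle is present. We do not decide Theorem~\ref{thm:general} over $\FF_2$ for diagrams other than circuits.

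The closest earlier results are due to Blok and Hoffman. For $n\ge4$ and $|\fk|\ge4$, Theorem~1 of~\cite{BH2} gives Theorem~\ref{thm:orientable} with an unspecified subgroup of $\fk_\alpha^*$ as kernel. Theorem~2 of~\cite{BH2} shows that $\tG^{\alpha\tau}$ is a central extension of $\SU_{2n}(\R_{\alpha^2})$ by a subgroup of a norm-one group. It assumes that $n\ge4$, $|\fk|\ge7$, $\alpha$ has finite order and the norm is surjective.

The double cover and the involution $\theta$ come from~\cite{BH3}, where all triangle-free simply-laced diagrams are treated. For $|\fk|\ge7$ it is shown there that the associated geometry $\De^\theta$ is simply connected. It is also shown that the fixed group of $\theta$ in $L/Z(L)$ is an extension of a completion by an elementary abelian $2$-group, and the kernel of the map from $\tG$ is described when that $2$-group is trivial. For $3$-spherical diagrams over finite fields, \cite{BH4} constructs non-trivial completions inside $L^\theta$. Thus, for triangle-free diagrams and $|\fk|\ge7$, the geometric input to Theorem~\ref{thm:general} was known, and what we add is the exact identification of the group. The smaller fields, and the diagrams with triangles, are new. Theorem~\ref{thm:general} is a group analogue of the theorem of Slodowy and Berman~\cite{Sl,Be} on generalized intersection matrix Lie algebras.

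Like~\cite{BH2,BH3}, we use the filtration method of Devillers and M\"uhlherr~\cite{DM}. Their criterion asks that the lowest part of every rank $3$ residue be simply connected, and the bound $|\fk|\ge7$ arises in checking this. We do not check it. Instead we contract the loops in such a residue with the help of a fourth node of the diagram. The resulting Theorem~\ref{thm:sc} is not restricted to simply-laced twin-buildings.

\subsection{Applications: the groups $\tG^\tau$ and finite fields}
For $\alpha=\mathrm{id}$, Theorem~\ref{thm:unitary} reads
\[
1\to\{\pm1\}\to\tG^\tau\to\SU_{2n}(\fk[t,t^{-1}])\xrightarrow{\ \nu\ }\fk^*/(\fk^*)^2\to1 .
\]
In characteristic different from $2$, the map $\nu$ is specialization at $t=1$ followed by the spinor norm of $\SO^+_{2n}(\fk)$. Indeed both maps kill the root groups of the amalgam, and they agree on the matrices~\eqref{eqn:coset reps}. So the amalgam need not generate the unitary group, even when $\fk_{\alpha^2}=\fk_\alpha$. The norm hypothesis of~\cite[Theorem~2]{BH2} must therefore be read as surjectivity of $c\mapsto cc^\alpha$, which is how it is used there.

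Now let $\fk=\FF_q$ and $\fk_\alpha=\FF_r$. If $\alpha$ has even order, then $\tG^{\alpha\tau}$ is a central extension of the full unitary group by a cyclic group of order $r+1$. If $\alpha$ has odd order, then kernel and cokernel both have order $\gcd(2,q-1)$. In particular, $\tG^\tau\cong\SU_{2n}(\FF_q[t,t^{-1}])$ for all even $q$, including $q=2$.

\section{Curtis-Tits groups}\label{sec:CT}
Let $\Gamma$ be a simple graph on a node set $I$. The group $\Aut(\fk)\times\langle\tau\rangle$ acts on $\SL_m(\fk)$, with field automorphisms acting entrywise and $A^\tau={}^t\!A^{-1}$. Automorphisms written as exponents are composed from left to right.

\begin{definition}\label{dfn:amalgam}
Give each edge $e$ of $\Gamma$ a direction $e=(i,j)$ and a label $\delta_e\in\Aut(\fk)\times\langle\tau\rangle$. The associated \emph{Curtis-Tits amalgam} $\amG$ consists of groups $G_J$, for $J\sbe I$ with $1\le|J|\le2$, and the following inclusion maps.
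\begin{enumerate}
\item $G_i=\SL_2(\fk)$ for each node $i$.
\item $G_{i,j}=G_i\times G_j$, with the obvious inclusions, if $i$ and $j$ are not adjacent.
\item $G_{i,j}=\SL_3(\fk)$ for an edge $e=(i,j)$. Here $G_i$ is included by $A\mapsto\diag(A,1)$ and $G_j$ by $A\mapsto\diag(1,A^{\delta_e})$.
\end{enumerate}
A \emph{completion} is a group generated by compatible homomorphic images of the $G_J$. The universal completion is denoted by $\tG$, with maps $\phi_J\colon G_J\to\tG$.
\end{definition}

The amalgam $\amG^\delta$ has $I=\{1,\dots,n\}$, edges $(i,i+1)$ with trivial label for $i<n$, and the edge $(n,1)$ with label $\delta$. This agrees with~\cite{BH2}. Except in the proof of Lemma~\ref{lem:torus}, all diagrams are finite and connected.

Let $U_i^+$ and $U_i^-$ be the images in $\tG$ of the upper and lower unitriangular subgroups of $G_i$, and let $d_i(a)=\phi_i(\diag(a,a^{-1}))$. Inside the groups $G_{i,j}$ one sees that the elements $d_i(a)$ commute with each other and normalize every $U_j^\pm$. So we have a homomorphism
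\[
d\colon(\fk^*)^I\to\tG,\qquad (a_i)\mapsto\prod_i d_i(a_i).
\]
Its image $D$ is the \emph{torus} of $\tG$.

If all labels are trivial, then the simply connected Kac-Moody group of type $\Gamma$ over $\fk$ (see~\cite{Ti87}) is a completion in which the unitriangular subgroups embed. The directions of the edges do not matter here, since a graph automorphism of $\SL_3(\fk)$ interchanges $\diag(A,1)$ and $\diag(1,A)$.

\begin{lemma}\label{lem:torus}
If all labels lie in $\Aut(\fk)$, then $d$ is injective.
\end{lemma}
\begin{proof}
Let $Y$ be the universal covering tree of $\Gamma$, with the induced directions. As $Y$ is a tree, we can choose $\mu_y\in\Aut(\fk)$, for $y\in Y$, such that $\mu_{y'}=\delta_e\mu_y$ whenever $(y,y')$ lies over $e$. Attach a new leaf $y^*$ to every $y\in Y$. Let $M$, with maps $\psi_J$, be the universal completion of the amalgam on the enlarged tree with all labels trivial. It is the direct limit of the corresponding groups for finite subtrees, and these map to Kac-Moody groups. Hence the unitriangular subgroups embed in $M$.

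For $A\in G_i$ and $X\in G_e$ consider the formal products
\[
\prod_{y\text{ over }i}\psi_y(A^{\mu_y}),\qquad
\prod_{(y,y')\text{ over }e}\psi_{y,y'}(X^{\mu_y}).
\]
The factors in each product commute, because $\Gamma$ is a simple graph. Each element of $M$ commutes with all but finitely many factors, because the tree is locally finite. So conjugation by these products defines actions of $G_i$ and $G_e$ on $M$. They are compatible with the inclusion maps by the choice of the $\mu_y$, and the actions of non-adjacent nodes commute. Thus $\tG$ acts on $M$.

If $y$ lies over $i$, then $d((a_j)_j)$ acts on the upper unitriangular group at $y^*$ as multiplication by $(a_i^{\mu_y})^{-1}$. So it acts trivially only if all $a_i$ equal $1$.
\end{proof}

\section{Orientable Curtis-Tits groups}\label{sec:orientable}
In this section all labels lie in $\Aut(\fk)$. Our reference for twin-buildings and RGD systems is~\cite{AB}.

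\subsection{Completions of Kac-Moody type}\label{subsec:KM}
We say that a completion $\bar G$ is \emph{of Kac-Moody type} if it has an RGD system of type $\Gamma$ with the following two properties. The upper and lower unitriangular subgroups of $G_i$ map isomorphically onto the root groups of the $i$-th simple root and its negative. The torus $\bar D$ of the system is the image of $D$. We use two known results.

\begin{itemize}
\item[(KM1)] A completion of Kac-Moody type exists if all labels are trivial~\cite{Ti87}. It also exists if $\Gamma$ has no triangles and $|\fk|\ge4$; this is~\cite[Corollary~1.2]{BH1}, which rests on~\cite{Mu}. Since $\FF_2$ and $\FF_3$ have no non-trivial automorphisms, it exists for triangle-free $\Gamma$ over every field.
\item[(KM2)] A group with an RGD system of simply-laced type is the universal completion of the amalgam of its standard Levi subgroups of rank at most $2$, each taken together with the full torus~\cite{AM}.
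\end{itemize}

In a completion of Kac-Moody type, the Bruhat cell of $G_J$ indexed by $w$ maps into the Bruhat cell of $\bar G$ indexed by $w$. This holds for both the upper and the lower Borel subgroups. In particular, only diagonal elements of $G_J$ map into $\bar D$.

\begin{proposition}\label{prop:central}
If $\bar G$ is of Kac-Moody type, then the kernel of $\tG\to\bar G$ is central and contained in $D$.
\end{proposition}
\begin{proof}
Let $Z$ be the kernel of $D\to\bar D$. It normalizes the groups $U_i^\pm$, which embed in $\bar G$. So it centralizes them, and $Z$ is central in $\tG$. By the preceding remark, the kernel of $\phi_J(G_J)D\to\bar G$ lies in $D$ and hence equals $Z$. Therefore $\tG/Z$ is a completion of the amalgam in (KM2), and this provides an inverse to $\tG/Z\to\bar G$.
\end{proof}

Consequently $\tG$ acts on the twin-building of $\bar G$. Let $B_\pm\le\tG$ be the stabilizers of the fundamental chambers $c_\pm$, so that $B_+\cap B_-=D$. Let $N$ be generated by the images of the monomial matrices of the $G_i$, so that $W=N/D$ is the Weyl group. The group $B_\pm$ is generated by $D$ and the conjugates $gU_i^\pm g^{-1}$, where $g\in N$ represents an element $w$ with $l(ws_i)>l(w)$.

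\subsection{A realization of $\amG^\alpha$ inside $\SL_n(\R_\alpha)$}\label{subsec:SL}
Write $\R=\R_\alpha$ and let $\Q$ be its division ring of fractions. The ring $\R$ is Euclidean, so every element of $\GL_n(\R)$ is a product of elementary matrices and one matrix $\diag(r,1,\dots,1)$ with $r\in\R^*$. Taking lowest terms gives a retraction of groups $\Q^*\to\R^*$, whence $\R^*\cap[\Q^*,\Q^*]=[\R^*,\R^*]$. By Whitehead's lemma, $\SL_n(\R)$ is therefore generated by the elementary matrices $e_{ij}(r)$.

Following~\cite{BH2}, put
\[
C=\begin{pmatrix}0&I_{n-1}\\ t&0\end{pmatrix},\qquad
\iota_i(A)=C^{1-i}\diag(A,I_{n-2})\,C^{i-1}\quad(i\in\ZZ,\ A\in\SL_2(\fk)).
\]
As $C^n=tI_n$, we have
\begin{equation}\label{eqn:period}
\iota_{i+n}(A^\alpha)=\iota_i(A).
\end{equation}
So $\iota_1,\dots,\iota_n$, together with the maps $X\mapsto C^{1-i}\diag(X,I_{n-3})C^{i-1}$ on the edge groups, define a homomorphism $\tG^\alpha\to\SL_n(\R)$.

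\begin{proof}[Proof of Theorem~\ref{thm:orientable}]
The groups $\{e_{ij}(xt^m)\mid x\in\fk\}$, for $i\ne j$ and $m\in\ZZ$, form an RGD system of type $\tA_{n-1}$ in $\SL_n(\R)$ (compare~\cite[\S3]{BH2}). The positive ones are those with $m>0$, or with $m=0$ and $i<j$. Indeed, the commutator axiom follows from the Steinberg relations. For a unit $r$, the monomial matrix $e_{ij}(r)e_{ji}(-r^{-1})e_{ij}(r)$ permutes these groups as the corresponding affine reflection does. Finally, the positive groups generate only matrices over $\fk\{t\}$ that are upper unitriangular modulo $t$, and no negative group consists of such matrices.

The fundamental root groups are the images of the $U_i^\pm$. So $\SL_n(\R)$ is a completion of Kac-Moody type. The image of $d(a_1,\dots,a_n)$ is
\[
\diag\bigl(a_1(a_n^{\alpha^{-1}})^{-1},\ a_2a_1^{-1},\ \dots,\ a_na_{n-1}^{-1}\bigr).
\]
By Proposition~\ref{prop:central}, the kernel is thus the central subgroup
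\begin{equation}\label{eqn:kernel}
\{d(a,\dots,a)\mid a\in\fk_\alpha^*\}.
\end{equation}
By Lemma~\ref{lem:torus} it is isomorphic to $\fk_\alpha^*$.
\end{proof}

\section{The non-orientable Curtis-Tits groups}\label{sec:nonorientable}

\subsection{The amalgam $\amL$ and the involution $\theta$}\label{subsec:cover}
Let $\amG$ be non-orientable. We recall the construction of~\cite{BH3}. The double cover $\hat\Gamma$ has node set $\hat I=\{i^+,i^-\mid i\in I\}$. An edge $(i,j)$ with label $\alpha\in\Aut(\fk)$ lifts to $(i^+,j^+)$ and $(i^-,j^-)$. An edge $(i,j)$ with label $\alpha\tau$ lifts to $(i^+,j^-)$ and $(i^-,j^+)$. In both cases the lifts get the label $\alpha$. The graph $\hat\Gamma$ is connected, and it has a triangle precisely when $\Gamma$ has an orientable triangle.

Let $\amL$ be the resulting amalgam and let $L$ be its universal completion, with maps $\lambda_J$ and torus $T$. Write $\theta$ for the deck transformation $i^+\leftrightarrow i^-$. The rule $\lambda_J(X)\mapsto\lambda_{\theta J}(X^\tau)$ respects the inclusion maps, so it defines an involution $\theta$ of $L$.

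For a node $J=\{i\}$ put $\hat J=\{i^+\}$. For a non-edge $J=\{i,j\}$ put $\hat J=\{i^+,j^+\}$. For an edge $J=(i,j)$ let $\hat J$ be its lift starting at $i^+$. In all cases $\hat J$ and $\theta\hat J$ are disjoint and no edge joins them. Hence
\begin{equation}\label{eqn:pi}
\pi(\phi_J(X))=\lambda_{\hat J}(X)\,\lambda_{\theta\hat J}(X^\tau)
\end{equation}
defines a homomorphism $G_J\to L^\theta$. These homomorphisms are compatible. For an edge with label $\alpha\tau$ this is because $\lambda_{\hat J}(\diag(1,A^{\alpha\tau}))=\lambda_{j^-}(A^\tau)$. They define the natural map $\pi\colon\tG\to L^\theta$ of Theorem~\ref{thm:general}.

We have $\pi(d_i(a))=d_{i^+}(a)d_{i^-}(a^{-1})$, and $T\cong(\fk^*)^{\hat I}$ by Lemma~\ref{lem:torus}. It follows that
\begin{equation}\label{eqn:tori}
\pi\text{ maps $D$ isomorphically onto }T^\theta .
\end{equation}

Suppose that $\amL$ has a completion of Kac-Moody type. By (KM1), this holds under the hypotheses of Theorem~\ref{thm:general}. The involution $\theta$ preserves $T$ and $N$, acts on $W$ as the deck transformation, and maps $U_v^\pm$ to $U_{\theta v}^\mp$. So it interchanges $B_+$ and $B_-$, and it acts on the twin-building $(L/B_+,L/B_-)$. This action is of the kind we study next.

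\subsection{The geometry $\De^\theta$}\label{subsec:geometry}
In Subsections~\ref{subsec:geometry}--\ref{subsec:sc}, $(W,S)$ is any $2$-spherical Coxeter system of finite rank, and $\De=(\De_+,\De_-,\delta_*)$ is a thick twin-building of that type. We are given an involution $\theta$ of $(W,S)$ such that
\[
s\theta(s)\text{ has order $2$ for all }s\in S,
\]
and an involution $\theta$ of $\De$ that interchanges the two halves and transforms distances and codistances by $\theta$. For $c\in\De_+$ put
\[
u(c)=\delta_*(c,\theta c),\qquad\text{and let}\qquad \De^\theta=\{c\in\De_+\mid u(c)=1\}.
\]

For $X\sbe\De_+$, let $|X|_r$ be the following $2$-complex. Its vertices are the chambers in $X$, its edges join adjacent chambers, and it has a $2$-cell for each closed gallery in $X$ that lies in a residue of rank at most $r$. We write $|X|=|X|_2$. The set $X$ is \emph{simply $r$-connected} if $|X|_r$ is connected and simply connected. Buildings are simply $2$-connected~\cite[Theorem~4.3]{Ro}.

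For a spherical residue $R$ and $e\in R$, let $\Omega(R,e)$ be the set of chambers opposite $e$ in $R$. Call $R$ \emph{$r$-good} if all the sets $\Omega(R,e)$ are simply $r$-connected. We consider two conditions on the residues of $\De_+$.
\begin{itemize}
\item[(C2)] If $R$ has rank $2$, then all the sets $\Omega(R,e)$ are connected.
\item[(C3)] If $R$ has rank $3$, then $R$ is spherical. Moreover, either $R$ is $2$-good, or $R$ is irreducible and every rank $4$ residue containing it is spherical and $3$-good.
\end{itemize}

\begin{theorem}\label{thm:sc}
If {\rm(C2)} holds, then $\De^\theta$ is non-empty and connected. If {\rm(C3)} holds as well, then $\De^\theta$ is simply $3$-connected.
\end{theorem}

From here on we assume (C2). An element $u\in W$ with $\theta(u)=u^{-1}$ is a \emph{twisted involution}; each $u(c)$ is one. It defines an involution $\theta_u\colon x\mapsto u\theta(x)u^{-1}$ of $W$. A \emph{descent} of $w\in W$ is an element $s\in S$ with $l(sw)<l(w)$. Versions of the next two lemmas appear in~\cite{GHM,BH2}. We include the short proofs.

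\begin{lemma}\label{lem:coxeter}
Let $u$ be a twisted involution.
\begin{enumerate}
\item $u=w\theta(w)^{-1}$ for some $w\in W$. In particular $l(u)$ is even.
\item If $r$ is a reflection and $r\theta_u(r)$ has finite order, then that order is $2$.
\item $l(su\theta(s))=l(u)\pm2$ for all $s\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first prove (2) for $u=1$. The finite group $\langle r,\theta\rangle$ fixes a point of the Davis complex, which is CAT(0). So it stabilizes a coset $wW_M$ with $M$ spherical. Taking $w$ shortest in the coset, we get $\theta(w)=w$ and $\theta M=M$. The diagram of $M$ is a forest on which $\theta$ fixes no node or edge, so $\theta$ preserves none of its components. Hence $w^{-1}rw$ and $w^{-1}\theta(r)w$ lie in different irreducible factors of $W_M$, as required. Whenever (1) holds for $u$, the map $\theta_u$ is conjugate to $\theta$, so (2) holds for $u$ as well.

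We have $l(su)=l(u\theta(s))$. By the exchange condition, either $l(su\theta(s))=l(u)\pm2$ or $\theta_u(s)=s$. So (2) implies (3).

We prove (1) by induction on $l(u)$. Let $s$ be a descent of $u$. If $\theta_u(s)=s$, then $v=su$ is a shorter twisted involution with $\theta_v(s)=s$, which contradicts (2) for $v$. So $su\theta(s)$ is a shorter twisted involution, and (1) follows.
\end{proof}

\begin{lemma}\label{lem:panel}
On an $s$-panel of $\De_+$ the function $u$ takes exactly two values, $v$ and $sv\theta(s)$, where $l(sv\theta(s))=l(v)+2$. The longer value is taken exactly once.
\end{lemma}
\begin{proof}
Let $P$ be the panel. By Lemma~\ref{lem:coxeter}, the double coset $\delta_*(P,\theta P)$ consists of four elements $v$, $sv$, $v\theta(s)$, $sv\theta(s)$, where the shortest one, $v$, is a twisted involution. Choose $x\in P$ and $y\in\theta P$ with $\delta_*(x,y)=sv\theta(s)$. For $x'\in P-\{x\}$ and $y'\in\theta P-\{y\}$, the twin-building axioms give
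\[
\delta_*(x',y)=v\theta(s),\qquad \delta_*(x,y')=sv,\qquad \delta_*(x',y')=v .
\]
So $(x,y)$ is the only pair at codistance $sv\theta(s)$. As $(\theta y,\theta x)$ is such a pair, $y=\theta x$.
\end{proof}

In particular, every twisted involution is a value of $u$.

\subsection{The filtration}\label{subsec:filtration}
The \emph{height} of $c\in\De_+$ is $h(c)=l(u(c))/2$. Let $\cC_m$ be the set of chambers of height at most $m$. List the twisted involutions as $v_0=1,v_1,v_2,\dots$ by non-decreasing length, and let $\cF_j=\{c\mid u(c)\in\{v_0,\dots,v_j\}\}$. Thus $\cF_0=\cC_0=\De^\theta$, and every $\cC_m$ is one of the $\cF_j$.

The following lemma isolates the basic step of~\cite{DM}.

\begin{lemma}\label{lem:push}
Let $X\sbe Y$ be subsets of a residue $R$, and let $s$ belong to the type of $R$. Call a residue in $R$ \emph{relevant} if it contains the $s$-panel of a chamber of $Y-X$. Suppose that every relevant residue of rank at most $2$ meets $X$ in a non-empty connected set. Then there is a map $p$ from the $1$-skeleton of $|Y|$ to $|X|$ with the following properties.
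\begin{enumerate}
\item $p$ is the identity on the $1$-skeleton of $|X|$.
\item $p$ is homotopic in $|Y|$ to the inclusion, through $2$-cells lying in relevant residues of rank at most $2$.
\item $p$ sends the boundary of each $2$-cell of $|Y|$ that is not in $|X|$ to a closed gallery in a relevant residue of rank at most $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c\in Y-X$ let $p(c)$ be an $s$-neighbor of $c$ in $X$. Let $c,c'\in Y$ be $t$-adjacent and not both in $X$. Their $\{s,t\}$-residue is relevant and contains $p(c)$ and $p(c')$. Send the edge $cc'$ to a gallery in $X$ that joins $p(c)$ to $p(c')$ in this residue. This gives (1) and (2). A gallery in a $J$-residue is sent into the $(J\cup\{s\})$-residue containing it, which gives (3).
\end{proof}

Let $R$ be a $J$-residue of $\De_+$, and let $u_R$ be the shortest element of the double coset $\delta_*(R,\theta R)=W_Ju_RW_{\theta J}$. This double coset is invariant under $w\mapsto\theta(w)^{-1}$, so $u_R$ is a twisted involution. If $c\in R$ and $u(c)$ has no descent in $J$, then $u(c)$ cannot be shortened on the right by $\theta J$ either, and so $u(c)=u_R$. By Lemma~\ref{lem:panel}, every chamber of $R$ is therefore joined to the set
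\[
A_\theta(R)=\{c\in R\mid u(c)=u_R\}
\]
by a gallery in $R$ of strictly decreasing height. We put $h(R)=l(u_R)/2$ and
\[
K(R)=J\cap\theta_{u_R}(J),\qquad H(R)=\{c\in R\mid u(c)\in W_{K(R)}u_R\}.
\]
By Lemma~\ref{lem:coxeter}, $\theta_{u_R}$ acts on the diagram of $K(R)$ without fixed nodes or edges. In particular $|K(R)|$ is even.

\begin{lemma}\label{lem:H}
Let $R$ be a spherical residue and let $K=K(R)$.
\begin{enumerate}
\item There is $e\in R$ such that $\Omega=\Omega(R,e)$ lies in $H(R)$, and every closed gallery in $H(R)$ is freely homotopic in $|H(R)|$ to one in $\Omega$.
\item If $K=\emptyset$, then $A_\theta(R)=H(R)=\Omega$.
\item If $K=\{s,t\}$, then each $c\in H(R)-A_\theta(R)$ has $u(c)=stu_R$ and height $h(R)+1$. All other chambers of its $s$-panel and of its $t$-panel lie in $A_\theta(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be the type of $R$ and write $v=u_R$. Pick $f\in\theta A_\theta(R)$. For $c\in R$ we can write $\delta_*(c,f)=w(c)v$ with $w(c)\in W_J$. If $e=\proj_Rf$, then $\Omega=\Omega(R,e)$ is the set where $w=1$.

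We claim that $H(R)=\{c\in R\mid w(c)\in W_K\}$. As $v$ is shortest in its double coset, Kilmoyer's lemma gives $W_J\cap vW_{\theta J}v^{-1}=W_K$. Also $u(c)\in w(c)vW_{\theta J}$. If $u(c)\in W_Kv\sbe vW_{\theta J}$, it follows that $w(c)\in W_K$. Conversely, if $w(c)\in W_K$, then $u(c)\in vW_{\theta J}$. Applying $x\mapsto\theta(x)^{-1}$ gives $u(c)\in W_Jv$, and so $u(c)\in W_Kv$. This proves the claim, and with it (2).

For (1), build $H(R)$ from $\Omega$ by adding the fibers of $w$ over $W_K$ one at a time, in order of length. Let $X\sbe Y$ be one step, and let $s$ be a descent of the new value of $w$. If $s'\in J$ is a descent of $w(c)$, then $w$ equals $s'w(c)$ on the rest of the $s'$-panel of $c$. So in a relevant residue $R_1$ of rank at most $2$, every chamber of $X$ is joined within $X\cap R_1$ to the set where $w$ is shortest. That set is $\Omega(R_1,\proj_{R_1}f)$. It lies in $X$ and is connected by (C2). Thus Lemma~\ref{lem:push} applies at each step, and (1) follows.

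In (3), the only elements of even length in $W_Kv$ are $v$ and $stv$. Since $v\theta(s)=tv$, we have $s(stv)\theta(s)=v$, and likewise for $t$. Now apply Lemma~\ref{lem:panel}.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $R$ be any residue and suppose that $X=R\cap\cF_j$ is non-empty. Then $X$ and $A_\theta(R)$ are connected, and every closed gallery in $X$ is freely homotopic in $|X|$ to one in $A_\theta(R)$.
\end{lemma}
\begin{proof}
Every chamber of $X$ is joined within $X$ to $A_\theta(R)$. Suppose first that $R$ has rank at most $2$. If $K(R)=\emptyset$, then $A_\theta(R)$ is connected by Lemma~\ref{lem:H}(2) and (C2). Otherwise $R$ is a generalized digon, that is, a grid of chambers. By Lemma~\ref{lem:panel}, $A_\theta(R)$ omits exactly one chamber from each row and each column. Since $\De$ is thick, what remains is connected. So $X$ is connected when $R$ has rank at most $2$.

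Now let $R$ be arbitrary. If $v_j\ne u_R$ is a value of $u$ on $R$, then it has a descent $s$ in the type of $R$. By the case just treated, Lemma~\ref{lem:push} applies to $R\cap\cF_{j-1}\sbe R\cap\cF_j$. Repeating this, we can push any gallery of $R$ down to $A_\theta(R)$, keeping fixed those of its ends that lie in $A_\theta(R)$. As $R$ is connected, all claims follow.
\end{proof}

Taking $R=\De_+$ proves the first statement of Theorem~\ref{thm:sc}.

\subsection{Simple connectedness of $\De^\theta$}\label{subsec:sc}
Now assume (C3) as well. For $X\supseteq\De^\theta$ put $|X|^*=|X|\cup|\De^\theta|_3$. The next proposition replaces the local hypothesis of~\cite{DM}. Loops in $A_\theta(R)$ are allowed to leave $R$ as they are contracted, but they are not allowed to rise.

\begin{proposition}\label{prop:key}
Let $R$ be a residue of rank $3$ and let $m=h(R)$. Then every closed gallery in $A_\theta(R)$ is null-homotopic in $|\cC_m|^*$.
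\end{proposition}
\begin{proof}
We use induction on $m$. The case $m=0$ holds by the definition of $|\cC_0|^*$, so let $m\ge1$. By induction and Lemma~\ref{lem:retract} we have:
\begin{itemize}
\item[($*$)] if $R''$ has rank $3$ and $h(R'')<m$, then every closed gallery in $R''\cap\cC_m$ is null-homotopic in $|\cC_m|^*$.
\end{itemize}
Let $J$ be the type of $R$ and let $\gamma$ be a closed gallery in $A_\theta(R)$. Choose a descent $x$ of $u_R$. Then $x\notin J$, and the $(J\cup\{x\})$-residue $R'$ containing $R$ has $h(R')<m$.

\smallskip
\emph{Case 1: $R$ is $2$-good.} If $K(R)=\emptyset$, we are done by Lemma~\ref{lem:H}(2). Otherwise $K(R)=\{s,t\}$, and $\gamma$ is null-homotopic in $|H(R)|$ by Lemma~\ref{lem:H}(1). Put
\[
X=R'\cap\cC_m,\qquad Y=X\cup H(R).
\]
Each $c\in Y-X$ has height $m+1$ and $u(c)=stu_R=u_R\theta(s)\theta(t)$. Lengths add in the last product, so $x$ is a descent of $u(c)$. By Lemmas~\ref{lem:panel} and~\ref{lem:retract}, Lemma~\ref{lem:push} applies in $R'$, with $x$ as the distinguished type. Let $p$ be the resulting map.

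Let $R''\sbe R'$ be a relevant residue of rank $3$. Its type consists of $x$ and two of the three elements of $J$, so it contains $s$ or $t$. By Lemma~\ref{lem:H}(3), $R''$ contains a chamber of $A_\theta(R)$. It then also contains the $x$-neighbors of that chamber, which have height $m-1$. So ($*$) applies to $R''$. Hence $p$ extends to a map $|Y|\to|\cC_m|^*$. This map fixes $\gamma$, and $\gamma$ is null-homotopic in $|Y|$.

\smallskip
\emph{Case 2: $R$ is irreducible and $R'$ is spherical and $3$-good.} The diagram of $R'$ is a forest on four nodes with a component of size at least $3$. Every automorphism of it preserves that component, and so fixes a node or an edge. Hence $|K(R')|\le2$. By Lemma~\ref{lem:H}, we have $H(R')\sbe\cC_{h(R')+1}\sbe\cC_m$.

By Lemmas~\ref{lem:retract} and~\ref{lem:H}(1), $\gamma$ is freely homotopic in $|\cC_m|$ to a closed gallery in some $\Omega=\Omega(R',e)\sbe H(R')$. As $R'$ is $3$-good, we may assume that $\gamma$ lies in $\Omega\cap R''$ for a rank $3$ residue $R''\sbe R'$. The type of $R''$ omits only one node of $R'$. So if $|K(R')|=2$, it contains an element of $K(R')$. By Lemma~\ref{lem:H}(2) and~(3), $R''$ meets $A_\theta(R')$. Thus $h(R'')=h(R')<m$, and ($*$) applies.
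\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Let $j\ge1$ and let $s$ be a descent of $v_j$. Apply Lemma~\ref{lem:push} to $\cF_{j-1}\sbe\cF_j$. A relevant residue $R$ of rank $3$ has $h(R)<l(v_j)/2$, so $\cC_{h(R)}\sbe\cF_{j-1}$. By Lemma~\ref{lem:retract} and Proposition~\ref{prop:key}, all closed galleries in $R\cap\cF_{j-1}$ are null-homotopic in $|\cF_{j-1}|^*$. Hence $p$ extends to a retraction $|\cF_j|^*\to|\cF_{j-1}|^*$.

A closed gallery in $\De^\theta$ is null-homotopic in $|\De_+|$, and so in some $|\cF_j|$. Composing the retractions, we see that it is null-homotopic in $|\cF_0|^*=|\De^\theta|_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{subsec:general}
We return to the twin-building of $L$ from Subsection~\ref{subsec:cover}. We first verify (C2) and (C3). Presentations of unitriangular groups like the ones needed are well known (see~\cite{Ab,BD}). We give direct proofs, since the exact bounds on $|\fk|$ matter.

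\begin{lemma}\label{lem:unipotent}
Condition {\rm(C2)} holds, and reducible residues of rank $3$ are $2$-good. Residues of type $A_3$ are $2$-good if $|\fk|\ge3$. If $\fk=\FF_2$, then residues of type $A_3\times A_1$ and $A_4$ are $3$-good.
\end{lemma}
\begin{proof}
Each of these residues $R$ is the building of a product of groups $\SL_m(\fk)$. The unitriangular group $U$ of this product acts simply transitively on $\Omega(R,e)$, and adjacency is given by the cosets of its fundamental root groups $U_i$. These generate $U$, which gives (C2). Closed galleries correspond to relations between the $U_i$. So $R$ is $r$-good if and only if $U$ is defined by the relations involving at most $r$ of the $U_i$. This is clear in the reducible cases, where $U$ is a direct product.

Let $R$ have type $A_3$, and let $\hat U$ be defined by the relations involving at most two of $U_1,U_2,U_3$. In $\hat U$ put $b_{x,z}(y)=g\,e_{23}(y)\,g^{-1}$, where $g=e_{12}(x)e_{34}(-z)$. Its image in $U$ has the upper right $2\times2$ block $y\cdot{}^t(x,1)\,(1,z)$. For fixed $z$, these elements lie in one conjugate of $\langle U_1,U_2\rangle$. So they commute, and
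\[
b_{x,z}(y)=b_{0,z}(x'y)\,b_{1,z}(xy),\qquad\text{where }x'=1-x .
\]
The same holds with the roles of the two indices exchanged. Put $z'=1-z$ and
\[
g_1=b_{0,0}(x'z'y),\quad g_2=b_{0,1}(x'zy),\quad g_3=b_{1,0}(xz'y),\quad g_4=b_{1,1}(xzy).
\]
Expanding $b_{x,z}(y)$ in the two possible orders gives
\[
(g_1g_2)(g_3g_4)=(g_1g_3)(g_2g_4),\qquad (g_2g_1)(g_4g_3)=(g_2g_4)(g_1g_3).
\]
Hence $[g_2,g_3]=[g_1,g_4]=1$.

For $x\ne0,1$ the ratio $x/x'$ runs through $\fk-\{0,-1\}$. If $|\fk|\ge4$, then every element of $\fk^*$ is both a product and a quotient of two such ratios. So the four groups $b_{i,j}(\fk)$, with $i,j\in\{0,1\}$, commute with each other. If $|\fk|=3$, these groups are cyclic of order $3$, and $x=z=-1$ gives the same conclusion. They generate the normal closure of $U_2$, which therefore maps isomorphically onto the group of $2\times2$ blocks. The quotient by it is $U_1\times U_3$, and so $\hat U\cong U$.

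Finally let $R$ have type $A_4$ over $\FF_2$. Let $\hat U$ be defined by the relations involving at most three of the fundamental involutions $a,b,c,f$, listed in the order of the diagram. The conjugates of $b$ under $\langle c,f\rangle$ generate an elementary abelian group $E=\langle b,b^c,b^{cf}\rangle$ of order $8$. The element $b$ commutes with $b^a$ and $b^{ca}$. Conjugating by $f$, we see that it also commutes with $b^{cfa}$, and hence with $E^a$. As $\langle c,f\rangle$ normalizes $E^a$, it follows that $[E,E^a]=1$. So $EE^a$ is a normal subgroup of order at most $2^6$, with quotient of order at most $2^4$. Thus $|\hat U|\le2^{10}=|U|$.
\end{proof}

For $i\in I$ put $X_{i^+}=U_i^-$ and $X_{i^-}=U_i^+$. These subgroups of $\tG$ generate $\tG$ and are normalized by $D$. We let $\tG$ act on $\De$ through $\pi$.

\begin{lemma}\label{lem:onto}
Suppose that $\amL$ has a completion of Kac-Moody type.
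\begin{enumerate}
\item For $v\in\hat I$, the group $X_v$ acts simply transitively on the chambers of $\De^\theta$ in the $v$-panel of $c_+$.
\item $\tG$ is transitive on $\De^\theta$, and $\pi\colon\tG\to L^\theta$ is surjective.
\item If $|J|\le2$ and $g\in\phi_J(G_J)D$ fixes $c_+$, then $g\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By~\eqref{eqn:pi}, $\pi(X_v)=\{x\theta(x)\mid x\in U_v^-\}$, and $\theta(x)\in U_{\theta v}^+$ fixes $c_+$. The group $U_v^-$ is simply transitive on all chambers of the panel but one. Now use Lemma~\ref{lem:panel}.

(2) Transitivity follows from (1), since $\De^\theta$ is connected by Theorem~\ref{thm:sc}. The stabilizer of $c_+$ in $L^\theta$ also fixes $\theta c_+=c_-$. So it is $T^\theta$, which equals $\pi(D)$ by~\eqref{eqn:tori}.

(3) We may assume that $g=\phi_J(X)$. The two factors in~\eqref{eqn:pi} lie in Bruhat cells $B_+wB_+$ and $B_+w'B_+$, with $w\in W_{\hat J}$ and $w'\in W_{\theta\hat J}$. Their product lies in $B_+ww'B_+$. Hence $w=w'=1$. So both $X$ and $X^\tau$ are upper triangular, and $X$ is diagonal.
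\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The diagram $\hat\Gamma$ has no triangles, and if $\fk=\FF_2$ it is a circuit of length at least $6$. In the latter case every rank $4$ residue containing one of type $A_3$ has type $A_4$ or $A_3\times A_1$. By Lemma~\ref{lem:unipotent} and Theorem~\ref{thm:sc}, $\De^\theta$ is simply $3$-connected. By Lemma~\ref{lem:onto} it remains to prove that $\pi$ is injective.

Make $\tG/D$ into a connected graph by joining $gD$ to $gxD$ for $1\ne x\in X_v$ and $v\in\hat I$. By Lemma~\ref{lem:onto}(1), the map $gD\mapsto gc_+$ is a $\tG$-equivariant covering of the chamber graph of $\De^\theta$. We claim that each closed gallery $\gamma$ of $\De^\theta$ lying in a residue $R$ of rank at most $3$ lifts to a closed path. Granting this, the covering is a bijection. Then $\ker\pi\le D$, and $\ker\pi=1$ by~\eqref{eqn:tori}.

By transitivity we may assume that $\gamma$ starts at $c_+$. Let $M\sbe\hat I$ be the type of $R$. The lift of $\gamma$ starting at $D$ ends at $gD$, where $g\in X_M=\langle X_v\mid v\in M\rangle$ fixes $c_+$. If the image of $M$ in $I$ has at most two elements, then $g\in D$ by Lemma~\ref{lem:onto}(3). This settles all residues of rank at most $2$.

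Otherwise $K(R)=M\cap\theta M=\emptyset$, and $R\cap\De^\theta$ is a set $\Omega(R,e)$ by Lemma~\ref{lem:H}(2). If $R$ is $2$-good, the claim follows from the rank $2$ case. So assume that $\fk=\FF_2$ and that $M=\{v_1,v_2,v_3\}$ has type $A_3$, with middle node $v_2$. Let $a,b,c$ be the involutions generating $X_{v_1},X_{v_2},X_{v_3}$.

Each of the pairs $(a,b)$ and $(b,c)$ is a pair of fundamental root elements in an edge group $\SL_3(2)$. So $b$ commutes with $b^a$ and $b^c$. Also $a$ commutes with $c$. This is clear if $v_1$ and $v_3$ lie over non-adjacent nodes. If they lie over adjacent nodes, then $v_1$ is adjacent to $\theta v_3$. In that edge group, $a$ and $c$ are then root elements for one simple root and the negative of the other, so they commute.

Let $w$ be the non-trivial permutation matrix in the node group below $v_2$. In the two edge groups we find $a^w=b^ab$ and $c^w=b^cb$. These elements commute, and hence so do $b^a$ and $b^c$. Conjugating by $a$ and $c$, we see that $b,b^a,b^c,b^{ac}$ commute pairwise. They generate a normal subgroup of $X_M$ of index at most $4$, so $|X_M|\le64$. But $X_M$ is transitive on the connected set $\Omega(R,e)$, which has $64$ elements. Therefore $g=1$.
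\end{proof}

\subsection{Proof of Theorem~\ref{thm:unitary}}
Let $\amG=\amG^{\alpha\tau}$. Then $\hat\Gamma$ is the circuit $1^+,\dots,n^+,1^-,\dots,n^-$. The edges $(n^+,1^-)$ and $(n^-,1^+)$ have label $\alpha$, and all other labels are trivial. Applying $\alpha$ to the node groups at the nodes $i^-$, and to the edge groups of the edges starting there, identifies $\amL$ with the amalgam $\amG^{\alpha^2}$ on $2n$ nodes.

Let $C$ and $\iota_i$ be as in Subsection~\ref{subsec:SL}, now for $\SL_{2n}(\R_{\alpha^2})$. By Theorem~\ref{thm:orientable} there is a surjection $\rho\colon L\to\SL_{2n}(\R_{\alpha^2})$ with
\[
\rho(\lambda_{i^+}(A))=\iota_i(A),\qquad \rho(\lambda_{i^-}(A))=\iota_{n+i}(A^\alpha).
\]
By~\eqref{eqn:kernel}, its kernel $Z$ is central and consists of the distinct elements
\[
z(a)=\prod_{i=1}^n d_{i^+}(a)\,d_{i^-}(a^\alpha),\qquad a\in\fk_{\alpha^2}^* .
\]
From the definition of $\theta$ we get $\theta(z(a))=z(a^\alpha)^{-1}$.

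Put $X^\dagger=({}^t\!X^\sigma)^{-1}$ and $\bar\theta(X)=BX^\dagger B^{-1}$. Both maps are automorphisms of $\SL_{2n}(\R_{\alpha^2})$, and the fixed group of $\bar\theta$ is $\SU_{2n}(\R_{\alpha^2})$. We have $B=C^n$ and $C^\dagger=C$. Using~\eqref{eqn:period}, with $2n$ and $\alpha^2$ in place of $n$ and $\alpha$, we find
\[
\bar\theta(\iota_i(A))=\iota_{i-n}(A^{\tau\alpha^{-1}})=\iota_{i+n}(A^{\tau\alpha}).
\]
Hence $\bar\theta\rho=\rho\theta$. By Theorem~\ref{thm:general} we may identify $\tG^{\alpha\tau}$ with $L^\theta$. So $\rho$ maps it into $\SU_{2n}(\R_{\alpha^2})$, with kernel
\[
Z^\theta=\{z(a)\mid aa^\alpha=1\}.
\]
Note here that $aa^\alpha=1$ already forces $a\in\fk_{\alpha^2}$.

Given $X\in\SU_{2n}(\R_{\alpha^2})$, choose $g\in L$ with $\rho(g)=X$. Then $g^{-1}\theta(g)=z(a)$ for some $a$. Since $\theta$ inverts this element, $a\in\fk_\alpha^*$. Replacing $g$ by $gz(c)$ divides $a$ by $cc^\alpha$. So the class $\nu(X)$ of $a$ is well defined, and $\nu$ is a homomorphism because $Z$ is central. Moreover, $\nu(X)$ is trivial if and only if $X$ has a preimage in $L^\theta$.

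Finally, let $a\in\fk_\alpha^*$ and take $g=\prod_i d_{i^+}(a^{-1})$. Then $g^{-1}\theta(g)=z(a)$. Thus
\begin{equation}\label{eqn:coset reps}
\rho(g)=\diag(a^{-1},I_{n-1},a,I_{n-1})
\end{equation}
is unitary, and $\nu$ maps it to the class of $a$. So $\nu$ is surjective. \qed

\subsection{Orientable triangles}
We close by showing that the hypothesis on triangles in Theorem~\ref{thm:general} is needed.

\begin{proposition}\label{prop:triangle}
Let $\fk$ be any field and let $n\ge4$. Enlarge $\amG^\tau$ by two nodes $y,z$, joined to each other and to the node $n$ by edges with trivial label. For the resulting amalgam, $\pi\colon\tG\to L^\theta$ is surjective but not injective.
\end{proposition}
\begin{proof}
All labels of $\amL$ are trivial. So (KM1) applies, (C2) holds, and $\pi$ is surjective by Lemma~\ref{lem:onto}.

Suppose that $\pi$ is injective. View $\De^\theta$ as a chamber system over $I$, in which two chambers are $i$-adjacent if they share an $\{i^+,i^-\}$-residue. By Lemmas~\ref{lem:retract} and~\ref{lem:onto}, the stabilizers of its residues of rank at most $2$ on $c_+$ are $D$ and the groups $\phi_J(G_J)D$. As $\tG$ is their universal completion, this chamber system is simply $2$-connected by Tits' Lemma~\cite{Ti86}. Its rank $2$ residues lie in residues of $\De_+$ of type $\hat J\cup\theta\hat J$ that meet $\De^\theta$. The latter are simply $2$-connected and contained in $\cC_3$. So every closed gallery in $\De^\theta$ is null-homotopic in $|\cC_3|$, and hence in $|\cC_{n-1}|$. We construct one that is not.

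Number the long circuit of $\hat\Gamma$ as $s_1,\dots,s_{2n}$, with $s_i=i^+$ for $i\le n$. Put
\[
v=s_ns_{n-1}\cdots s_1\cdot s_{n+1}s_{n+2}\cdots s_{2n}.
\]
This is a twisted involution of length $2n$ whose only descent is $s_n$. Take a chamber $c$ with $u(c)=v$. Let $R$ be its residue of type $M=\{y^+,z^+\}$, and let $R^*$ be its residue of type $S-\{s_n\}$. Then $h(R)=h(R^*)=n$.

We claim that $\proj_R$ maps every rank $2$ residue $R_1$ that meets $\cC_{n-1}$ into a panel of $R$. Suppose not. Then the shortest element $w$ of $\delta(R,R_1)$ conjugates the type $M_1$ of $R_1$ onto $M$. Let $x$ be a descent of $w$, and let $w_M$ denote the longest element of $W_M$. All elements of $M\cup\{x\}$ are descents of $w_Mw=ww_{M_1}$, so $M\cup\{x\}$ is spherical. Hence $x\ne s_n$, and so $x$ commutes with $M$. Now $xw$ is again shortest in its double coset and conjugates $M_1$ onto $M$. By induction $w$ does not involve $s_n$, and $M_1=M$. Thus $R_1\sbe R^*$, which contradicts $h(R^*)=n$.

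The two nodes of $M$ are adjacent, so $K(R)=\emptyset$ and $A_\theta(R)$ is a set $\Omega(R,e)$. The unitriangular group of $\SL_3(\fk)$ is not the free product of its two fundamental root groups. So $A_\theta(R)$ contains a closed gallery $\gamma$ that is not null-homotopic in $|R|_1$.

Apply Lemma~\ref{lem:push} to $\cC_{n-1}\sbe\cC_{n-1}\cup A_\theta(R)$ with the type $s_n$, and then apply Lemma~\ref{lem:retract}. This deforms $\gamma$ into a closed gallery $\gamma'$ in $\De^\theta$, using only $2$-cells in residues of rank at most $2$ that meet $\cC_{n-1}$. By the claim, $\proj_R$ extends over all such cells as a map to $|R|_1$. Hence $\proj_R\gamma'$ is freely homotopic to $\gamma$ in $|R|_1$. It follows that $\gamma'$ is not null-homotopic in $|\cC_{n-1}|$, a contradiction.
\end{proof}

The hypotheses of Theorem~\ref{thm:general} enter as follows. The absence of orientable triangles provides (KM1) and makes all rank $3$ residues spherical. The alternative that $|\fk|\ge3$ or $\Gamma$ is a circuit is used only to obtain (C3) from Lemma~\ref{lem:unipotent}. Over $\FF_2$, a branch node produces rank $4$ residues of type $D_4$ or $\tA_3$, which that lemma does not cover. For such diagrams without orientable triangles, Lemma~\ref{lem:onto} still shows that $\pi$ is surjective, and we leave its injectivity open.

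\end{document}
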